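\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{A Phase Transition in the Regularity of the Escape Rate Function for Anosov Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lebesgue decomposition of the escape rate along an increasing family of holes in a $C^{1+\alpha}$ Anosov diffeomorphism. The holes may have any size and need not be Markov. For typical families, such as balls about almost every center, the type of this function is governed by the dimension of the equilibrium states on the survivor set. On a surface it is absolutely continuous where that dimension exceeds one. Where the dimension is below one it is singular, and its typical H\"older exponent equals the dimension. In higher dimensions we give criteria of the same kind in terms of entropy and Lyapunov exponents. They show that for every Anosov diffeomorphism, the escape rate through a typical family of small holes is absolutely continuous.
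\end{abstract}

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$ with Lebesgue measure $\mu$. Suppose that orbits are discarded when they first enter an open set $H$, the {\em hole}. The {\em escape rate} is $-\rho$, where
\[
\rho=\lim_{n\to\infty}\frac1n\log\mu\Big(\bigcap_{i=0}^n f^{-i}(M\setminus H)\Big).
\]
The limit need not exist, and we denote the lower and upper limits by $\underline\rho$ and $\overline\rho$. Along an increasing family $H_t$ these are monotone functions of $t$, so they have an absolutely continuous part and a singular part.

In the published cases where we know the answer, the absolutely continuous part vanishes. For expanding circle maps one finds a devil's staircase \cite{U}, whose local H\"older exponent is computed in \cite{CT}. Demers and Wright \cite{DW} found a devil's staircase for Anosov diffeomorphisms of surfaces, with holes bounded by stable and unstable curves. They asked how regular the escape rate function is in general, and whether its structure changes as the holes become large.

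For other shapes, most of the theory requires small holes. It gives the existence and H\"older continuity of the escape rate \cite{CMT,DL1,DW} and derivatives at hole size zero \cite{BY,KL,FP,Ca}. For large holes there are results in the Markov case \cite{CM}, results on the symbolic dynamics \cite{BKT}, and the variational bounds of \cite{DW}. See \cite[Section 5.6.1]{DL2} for the current situation in billiards. We address the following two forms of the questions of Demers and Wright.

\begin{enumerate}
\item[1.] {\bf Is the escape rate function singular for a typical family of holes,} for instance for concentric balls?
\item[2.] {\bf Does its type change at some hole size?} If so, what determines that size?
\end{enumerate}

The answer to the first question is no for small holes, for every Anosov diffeomorphism in every dimension. On surfaces the type changes when the dimension of the equilibrium state on the survivor set passes through one. For a linear automorphism of $\mathbb T^2$, this happens exactly when the escape rate reaches half the Lyapunov exponent.

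The threshold is that of Marstrand's projection theorem \cite{Ma}. It also governs the size of Markov and Lagrange spectra \cite{Mo,CMM}. If $H_t=\{g<t\}$, one expects $-d\rho$ to resemble, near $t$, the image under $g$ of the equilibrium state $\nu_t$. However, $\nu_t$ changes with $t$ and with $g$, and its potential is discontinuous exactly on the level set being examined. Theorems on projections of a fixed measure \cite{PS,ARW}, or of Gibbs measures of H\"older potentials depending on a parameter \cite{BSSS}, therefore do not apply.

We work instead with sums over periodic orbits. We show that they determine the escape rate with an exponentially small error, and that at each scale they are nearly affine in $t$. The errors are summable over the scales.

\section{Statement of Results}
\label{results}

Throughout, $f$ is a $C^{1+\alpha}$ Anosov diffeomorphism of $M$, not necessarily transitive. Let $A\subset\R^N$ be open, let $J$ be an open interval, and let $(a,y)\mapsto g_a(y)$ be a Lipschitz function on $A\times M$. For $(a,t)\in A\times J$ we define the hole and its {\em survivor set} by
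\[
H_{a,t}=\{y\in M: g_a(y)<t\},\qquad \Omega_{a,t}=\bigcap_{i\in\mathbb Z}f^i(M\setminus H_{a,t}).
\]
We make assertions only about parameters with $\Omega_{a,t}\neq\emptyset$. Fix a H\"older function $\vf$ on $M$, and let
\[
P_a(t)=\sup\Big\{h_\nu(f)+\int\vf\,d\nu : \nu \mbox{ an invariant probability on }\Omega_{a,t}\Big\}.
\]
The measures attaining the supremum are the {\em equilibrium states}. Since $f$ is expansive, they form a nonempty compact set, and the nonincreasing function $P_a$ is left continuous. We write $\Pi_a=-dP_a$ for its Stieltjes measure on the interior of its domain.

The main case is $\vf=-\log|\det Df|_{E^u}|$. For this potential, \cite[Theorem 2]{DW} bounds $\overline\rho(H_{a,t})$ above by $P_a(t)$. It also bounds $\underline\rho(H_{a,t})$ below by $h_\nu(f)+\int\vf\,d\nu$ for a class of measures that includes every ergodic $\nu$ supported at positive distance from the hole. Hence
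\begin{equation}
\label{eq:DW}
P_a(t+)\le\underline\rho(H_{a,t})\le\overline\rho(H_{a,t})\le P_a(t).
\end{equation}
So $\rho$ exists and equals $P_a$ wherever $P_a$ is continuous, and $\Pi_a$ is the Stieltjes measure of the escape rate function. The choice $\vf=0$ gives the topological entropy of the survivor set.

\bigskip
\noindent{\bf A. The Lebesgue Decomposition of the Escape Rate}

\medskip
We call the family {\em transversal} if it satisfies the following condition, of the type used in \cite{PS}.
\begin{enumerate}
\item[{\bf (T)}] For each $(a_0,t_0)\in A\times J$ there are open sets $A'\ni a_0$ and $M'\supset\{g_{a_0}=t_0\}$ and a constant $C$ with this property. For distinct $y,y'\in M'$, the function
\[
\psi(a)=\frac{g_a(y)-g_a(y')}{d(y,y')}
\]
satisfies $\|\psi\|_{C^2(A')}\le C$ and $|\psi|+|\nabla\psi|\ge 1/C$ on $A'$.
\end{enumerate}
There are two basic examples.
\begin{enumerate}
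\item[(i)] {\em Balls.} Let $g_a(y)=d(a,y)$, where the center $a$ ranges over a coordinate chart and $J=(0,\mathrm{inj}\,M)$. Up to a sign, $(g_a(y),\nabla_ag_a(y))$ are the polar coordinates of $\exp_a^{-1}y$. They are smooth and bi-Lipschitz in $y$ near each sphere, which gives {\bf (T)}.
\item[(ii)] {\em Linear perturbations of an arbitrary family.} Embed $M$ smoothly in $\R^N$, take any Lipschitz function $g$, and let $g_a(y)=g(y)+\langle a,y\rangle$, with $A$ bounded and $J=\R$. Here $\nabla\psi=(y-y')/d(y,y')$. These holes grow from the empty set to all of $M$.
\end{enumerate}

For an ergodic measure $\nu$, let $\lambda^u_{\min}\le\lambda^u_{\max}$ be the smallest and largest positive Lyapunov exponents of $f$. Let $\lambda^s_{\min}\le\lambda^s_{\max}$ be those of $f^{-1}$. Define
\[
D_-(a,t)=\inf_\nu\frac{h_\nu}{\lambda^u_{\max}}+\inf_\nu\frac{h_\nu}{\lambda^s_{\max}},\qquad
D_+(a,t)=\sup_\nu\frac{h_\nu}{\lambda^u_{\min}}+\sup_\nu\frac{h_\nu}{\lambda^s_{\min}},
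\]
where $\nu$ ranges over the ergodic equilibrium states on $\Omega_{a,t}$. On equilibrium states $h_\nu=P_a(t)-\int\vf\,d\nu$ is continuous in $\nu$. Thus $D_->0$ means precisely that all of them have positive entropy.

\begin{theorem}{\bf (Transition at Dimension One)}
\label{thm:main}
Let the family $H_{a,t}$ be transversal. For Lebesgue almost every $a\in A$, the function $P_a$ is continuous at every $t$ with $D_-(a,t)>0$, and:
\begin{enumerate}
\item[(a)] $\Pi_a$ is absolutely continuous on $\{t: D_-(a,t)>1\}$;
\item[(b)] $\Pi_a$ is singular on $\{t: D_+(a,t)<1\}$;
\item[(c)] for $\Pi_a$-almost every $t$ with $D_-(a,t)>0$, all limit points of
\[
\frac{\log\big(P_a(t-r)-P_a(t+r)\big)}{\log r}\qquad(r\downarrow0)
\]
lie between $\min\{1,D_-(a,t)\}$ and $\min\{1,D_+(a,t)\}$.
\end{enumerate}
Statement (b) holds for every $a$, and does not require transversality.
\end{theorem}

Suppose that $M$ is a surface and the equilibrium state $\nu_{a,t}$ is unique. Young's formula $\dim_H\nu=h_\nu(1/\lambda^u+1/\lambda^s)$ for ergodic measures \cite{Y} then gives
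\[
D_-(a,t)=D_+(a,t)=\dim_H\nu_{a,t}.
\]
So the thresholds in (a) and (b) coincide, and (c) gives the exact exponent.

In the next two corollaries $\vf=-\log|\det Df|_{E^u}|$, the family is transversal, and $a$ belongs to the full measure set of Theorem~\ref{thm:main}. We write $\rho(t)=\rho(H_{a,t})$.

\begin{corollary}
\label{cor:small}
Let $M$ have any dimension. Suppose that all Lyapunov exponents of all invariant measures have absolute value in $[\lambda,\Lambda]$, where $\lambda>0$. On the interval where $P_a(t)>-\lambda^2/(\lambda+\Lambda)$, the limit $\rho(t)$ exists and is a locally absolutely continuous function of $t$.
\end{corollary}

\begin{corollary}
\label{cor:cat}
Let $f$ be a hyperbolic automorphism of $\mathbb T^2$ with Lyapunov exponent $\lambda>0$. Then:
\begin{enumerate}
\item[(a)] $\rho$ exists and is continuous where $P_a>-\lambda$;
\item[(b)] $\rho$ is locally absolutely continuous where $P_a\ge-\lambda/2$;
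\item[(c)] where $P_a<-\lambda/2$, $\rho$ is locally constant on an open set of full measure.
\end{enumerate}
\end{corollary}

\begin{remark}
Some condition on the family is needed in Theorem~\ref{thm:main}(a). For a linear map of $\mathbb T^2$, concentric parallelograms with sides along the eigendirections give a devil's staircase however small they are \cite{DW}. By example (ii), almost every linear perturbation of this family has an absolutely continuous escape rate, up to the rate $\lambda/2$.
\end{remark}

\begin{remark}
We do not determine the type of $\Pi_a$ where $D_-\le1\le D_+$. On surfaces, this leaves only parameters where the equilibrium state has dimension exactly one or is not unique. For nonconformal maps in higher dimensions it can leave a whole range of $t$.
\end{remark}

\bigskip
\noindent{\bf B. Periodic Orbits for Holes of Any Size}

\medskip
Fix a Markov partition of small diameter of the nonwandering set of $f$. Let $\sigma:\Sigma\to\Sigma$ be the associated two-sided subshift of finite type, and let $\pi:\Sigma\to M$ be the coding map. We regard functions on $M$ as functions on $\Sigma$ through $\pi$. Put $S_n\vf=\sum_{i=0}^{n-1}\vf\circ\sigma^i$ and
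\[
T_n(a,t)=\sum\big\{e^{S_n\vf(x)} : \sigma^nx=x,\ \ g_a(\sigma^ix)>t \mbox{ for all } i\big\}.
\]
Kadanoff and Tang \cite{KT} proposed computing escape rates from such sums. We call $(a,t)$ {\em tame} if $P_a$ is continuous at $t$ and there are integers $m,p\ge1$ and a number $\vartheta<1$ such that
\begin{equation}
\label{eq:tame}
T_n(a,t)=m\,e^{nP_a(t)}\big(1+O(\vartheta^n)\big)\qquad\mbox{for } n\in p\mathbb N .
\end{equation}
The following is the first step toward Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:tame}
(a) For every $a$, the set of $t$ for which $(a,t)$ is not tame has Hausdorff dimension zero.

(b) If the family is transversal, then for almost every $a$, the pair $(a,t)$ is tame for every $t$ with $D_-(a,t)>0$.
\end{theorem}

Its proof splits the weight of an orbit into nonnegative terms of finite range, as in the regenerative representations of Gibbs states by Lalley \cite{La} and Berbee \cite{Be}. The determinant that results is analogous to the one Hofbauer and Keller \cite{HK} use for interval maps. We prove Theorem~\ref{thm:tame} in Section~\ref{sec:tame} and the results of Part A in Section~\ref{sec:main}.

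\section{Proof of Theorem~\ref{thm:tame}}
\label{sec:tame}

\subsection{Words and boxes of parameters}

We use standard facts about Markov partitions and pressure from \cite{Bo1,Bo2,W}. Choose $\ve_0>0$ small enough for local product structure, and such that two orbits which always stay within $6\ve_0$ coincide. We assume that the rectangles have diameter at most $\ve_0$.

The map $\pi$ is bounded-to-one, so it preserves the entropy of invariant measures. Hence $P_a(t)$ is the pressure $P(X_{a,t},\vf)$ of the subshift $X_{a,t}=\pi^{-1}\Omega_{a,t}$. A {\em $k$-cylinder} is obtained by fixing the coordinates in $[-k,k]$. Choose $\theta\in(0,1)$ so that the diameter of the image of a $k$-cylinder and the oscillation of $\vf$ on it are both $O(\theta^k)$.

There is a constant $C_0$ with the following property.
\begin{enumerate}
\item[{\bf (M)}] For each $y\in M$ and $\ell\ge1$, the sequences $x$ with $d(f^i\pi x,f^iy)\le2\ve_0$ for $0\le i<\ell$ give at most $C_0$ different words $x_0\dots x_{\ell-1}$.
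\end{enumerate}
Indeed, take those words with given first and last letters, and attach the same past and future to all of them. The resulting orbits stay within $6\ve_0$ of each other, so the sequences lie in one fiber of $\pi$.

For a word $w=w_0\dots w_{\ell-1}$ and a continuous function $u$ on $\Sigma$, put $|w|_u=\sup_{[w]}e^{S_\ell u}$. We call $|w|=|w|_\vf$ the {\em weight} of $w$. Weights are submultiplicative.

A {\em box} is a product $Q=A_Q\times J_Q\subset A\times J$ of compact intervals with dyadic rational endpoints. A box {\em around} a point contains that point in its interior. Let $\W_\ell(Q)$ be the set of words $w$ of length $\ell$ for which some $x\in[w]$ and some $(a,t)\in Q$ satisfy $g_a(\sigma^ix)\ge t$ for $0\le i<\ell$. Subwords of such words are again of this kind.

For numbers $q$ and $\delta,c>0$ we consider the conditions
\begin{enumerate}
\item[{\bf (B1)}] $\sum_{w\in\W_\ell(Q)}|w|\le Ce^{(q+\delta)\ell}$ for all $\ell$;
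\item[{\bf (B2)}] $\max_{w\in\W_\ell(Q)}|w|\le Ce^{(q-c)\ell}$ for all $\ell$.
\end{enumerate}
Here and below, $C$ is a constant that may depend on $Q,q,\delta,c$, but not on lengths or scales.

\begin{lemma}
\label{lem:box}
Fix $(a,t)$.
\begin{enumerate}
\item[(a)] For continuous $u$ and $\delta>0$, all sufficiently small boxes $Q$ around $(a,t)$ satisfy
$\sum_{w\in\W_\ell(Q)}|w|_u\le Ce^{(P(X_{a,t},u)+\delta)\ell}$.
\item[(b)] If $D_-(a,t)>0$, there is $c>0$ such that all sufficiently small boxes around $(a,t)$ satisfy $\max_{w\in\W_\ell(Q)}|w|\le Ce^{(P_a(t)-2c)\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $X=X_{a,t}$. Choose $\ell_0$ so that the sum of $|w|_u$ over the words of length $\ell_0$ occurring in $X$ is at most $e^{(P(X,u)+\delta)\ell_0}$. By compactness there are $\ell_1$ and a neighborhood of $(a,t)$ with this property: if $(a',t')$ lies in the neighborhood and $g_{a'}(\sigma^ix)\ge t'$ for $|i|\le\ell_1$, then $x_0\dots x_{\ell_0-1}$ occurs in $X$. Thus, apart from boundedly many letters at its ends, each $w\in\W_\ell(Q)$ is a concatenation of such words.

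(b) An invariant measure on $X$ with $\int\vf\,d\nu\ge P_a(t)$ would be an equilibrium state of zero entropy. So $\max_\nu\int\vf\,d\nu<P_a(t)$, and therefore $P(X,\beta\vf)<\beta P_a(t)$ for large $\beta$. Apply (a) to $u=\beta\vf$.
\end{proof}

In particular, for each small $\delta$ we can arrange {\bf (B1)} with a rational $q$ such that $|q-P_a(t)|\le\delta$. When $D_-(a,t)>0$ we can also arrange {\bf (B2)}, with $c$ independent of $\delta$.

We shall also use the bounds
\begin{equation}
\label{eq:growth}
P_a(t+)\le\limsup_{n\to\infty}\frac1n\log T_n(a,t)\le P_a(t).
\end{equation}
The upper bound holds because the points counted lie in $X_{a,t}$. For the lower bound, let $t'>t$. Then $X_{a,t'}$ lies in a subshift of finite type on which $g_a>t$, and the pressure of a subshift of finite type is the upper growth rate of its periodic sums.

\subsection{Consequences of transversality}

For a transversal family we use only boxes $Q$ of the following kind. For some $A',M'$ as in {\bf (T)} and some $\eta>0$, we require that $A_Q\subset A'$, and that $M'$ contain every $y$ with $\mathrm{dist}(g_a(y),J_Q)\le\eta$ for some $a\in A_Q$. All sufficiently small boxes around a given point qualify. For each such box we fix $A'$, $M'$ and a Lipschitz function $\chi_Q\ge0$ that has compact support in $A'$ and equals $1$ on $A_Q$.

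\begin{lemma}
\label{lem:trans}
Let $y,y'\in M'$, $d=d(y,y')$ and $r>0$. Then
\begin{equation}
\label{eq:T1}
\mathrm{Leb}\{a\in A_Q:|g_a(y)-g_a(y')|\le r\}\le C\min\{1,r/d\}.
\end{equation}
If $\Xi$ is a fixed bounded function with compact support and $\int\Xi=0$, then for every Lipschitz function $\chi$,
\begin{equation}
\label{eq:T2}
\Big|\int\Xi\Big(\frac{g_a(y)-g_a(y')}r\Big)\chi(a)\chi_Q(a)\,da\Big|\le C\big(\|\chi\|_\infty+\Lip\,\chi\big)\min\{1,r/d\}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r/d$ is small. Let $\psi$ be as in {\bf (T)}. Take a partition of unity on the support of $\chi_Q$, subordinate to balls of a small radius independent of $y,y'$. On each ball, either $|\psi|$ or one fixed partial derivative of $\psi$ is bounded away from zero. In the second case we use $\psi$ as a coordinate.

It follows that the image of $\chi\chi_Q\,da$ under $\psi$ has a density $\Theta$ on a fixed neighborhood of $0$, with $\|\Theta\|_\infty+\Lip\,\Theta\le C(\|\chi\|_\infty+\Lip\,\chi)$. Taking $\chi=1$ gives \eqref{eq:T1}. The integral in \eqref{eq:T2} equals $\int\Xi(vd/r)(\Theta(v)-\Theta(0))\,dv$, which gives \eqref{eq:T2}.
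\end{proof}

\subsection{An expansion of the periodic sums}

Fix $(a,t)\in Q$. Let $\vf_k(x)$ and $G_k(x)+\theta^k$ be the minima of $\vf$ and of $g_a$ on the $k$-cylinder containing $x$. The functions
\[
\omega_k=e^{\vf_k}1_{\{G_k>t\}}\qquad\mbox{increase to}\qquad\omega=e^{\vf}1_{\{g_a>t\}} .
\]
There is a constant $C_1$, independent of $(a,t)$, such that
\begin{equation}
\label{eq:tail}
0\le\omega-\omega_{k-1}\le\omega B_k,\qquad\mbox{where } B_k=C_1\theta^k+1_{\{|g_a-t|\le C_1\theta^k\}} .
\end{equation}
Regard the words of $\W_{2k+1}(Q)$ as $k$-cylinders, and let $\Sl_k(a,t)$ be the total weight of those that meet $\{|g_a-t|\le C_1\theta^k\}$. The next condition says that the boundary of the hole carries little weight.
\begin{enumerate}
\item[{\bf (S)}] $\Sl_k(a,t)\le Ce^{(q-c)(2k+1)}$ for all $k\ge0$.
\end{enumerate}
In this subsection we assume {\bf (B1)} and {\bf (S)}, with $c\le\frac14\log(1/\theta)$ and $\delta\le c/30$.

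Let $K\ge1$ be an integer to be chosen. Put $u_K=\omega_K$, and $u_k=\omega_k-\omega_{k-1}$ for $k>K$. Then
\begin{equation}
\label{eq:expand}
T_n(a,t)=\sum_{\sigma^nx=x}\ \sum_{k_0,\dots,k_{n-1}\ge K}\ \prod_{i=0}^{n-1}u_{k_i}(\sigma^ix).
\end{equation}
Extend the radii $k_i$ periodically. The $i$th factor depends only on the letters in the {\em window} $[i-k_i,i+k_i]$. We call an integer $j$ a {\em cut} if
\[
i+k_i<j+K\ \mbox{ for all } i<j,\qquad i-k_i\ge j-K\ \mbox{ for all } i\ge j .
\]
The factors on the two sides of a cut share only the $2K$ letters in $[j-K,j+K)$.

A {\em block} of length $n$ consists of a word $x_{-K}\dots x_{n+K-1}$ and radii $k_0,\dots,k_{n-1}\ge K$, such that all windows lie in $[-K,n+K)$ and none of $1,\dots,n-1$ is a cut. Its weight is $\prod_iu_{k_i}(\sigma^ix)$. Let $R_n(v,v')$ be the total weight of the blocks of length $n$ whose first and last $2K$ letters are $v$ and $v'$. Thus $R_n$ is a finite nonnegative matrix. Let $U_n$ be the sum of the terms of \eqref{eq:expand} that have no cut.

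\begin{lemma}
\label{lem:blocks}
There are $K$ and $C'$ such that $\|R_n\|+U_n\le C'e^{(q-c/4)n}$ for all $n$. They depend on $(a,t)\in Q$ only through the constant in {\bf (S)}.
\end{lemma}

\begin{proof}
In a block of length $n\ge2$, the windows of radius greater than $K$ cover $[0,n)$. Take a minimal subcover. Its odd-numbered members are pairwise disjoint, as are its even-numbered members, and one of these two families has total length at least $n/2$. At most two windows of that family protrude from $[0,n)$. Reduce their radii, by at most $K$, until they fit.

In a term of $U_n$, the windows of radius greater than $K$ cover $\mathbb Z/n\mathbb Z$. If one of them has length greater than $n$, select it alone and reduce its radius to $\lfloor(n-1)/2\rfloor$. Otherwise a minimal subcover splits into three families of disjoint arcs, and we select one of greatest total length.

In all cases we have selected at most $n/(2K)+2$ disjoint windows, of total length at least $n/3-4K$. Fix such a selection, with centers $i$ and radii $k_i'$, and sum over all radii compatible with it. At a selected center we have $k_i\ge\max\{k_i',K+1\}$. By \eqref{eq:tail}, the sum is at most
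\[
\prod_{i=0}^{n-1}\omega(\sigma^ix)\prod_{i\ \mathrm{selected}}B_{k_i'}(\sigma^ix),
\]
where for a block $x$ is any extension of its word. This product vanishes unless $x_0\dots x_{n-1}\in\W_n(Q)$. In the periodic case the same holds for all cyclic shifts.

Now sum over the letters, treating the selected windows and the gaps between them separately. By {\bf (B1)}, a gap of length $\ell$ contributes at most $Ce^{(q+\delta)\ell}$. A window of length $\ell=2k+1$ contributes at most
\[
C\theta^ke^{(q+\delta)\ell}+\Sl_k(a,t)\le Ce^{(q-c)\ell}.
\]
These constants do not depend on $K$. The $2K$ outer letters of a block contribute a factor depending only on $K$.

A selection is determined by the endpoints of its windows. So for large $K$, the number of selections times the product of the constants $C$ is at most $C_Ke^{cn/30}$. The total is at most $C_K'\exp\big((q+\delta-c/3+c/30)n\big)$, which proves the lemma.
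\end{proof}

\begin{proposition}
\label{prop:tame}
Assume in addition that $|q-P_a(t)|\le\delta$.
\begin{enumerate}
\item[(a)] If $P_a$ is continuous at $t$, then $(a,t)$ is tame.
\item[(b)] If $t$ is interior to $J_Q$, and {\bf (S)} holds at $(a,t')$ with one constant for all $t'\in J_Q$, then $P_a$ is continuous at $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=P_a(t)$, $R(z)=\sum_{n\ge1}R_nz^n$ and $\Delta(z)=\det(I-R(z))$. By Lemma~\ref{lem:blocks}, $R$ and $\Delta$ are analytic for $|z|<e^{-q+c/4}$.

A term of \eqref{eq:expand} with a cut is a closed chain of blocks, together with the position of the origin in the first block. Hence
\[
T_n-U_n=\sum_{j\ge1}\ \sum_{n_1+\dots+n_j=n}n_1\,\mathrm{tr}(R_{n_1}\cdots R_{n_j}).
\]
The generating function of the right side is $\mathrm{tr}\big(zR'(z)(I-R(z))^{-1}\big)=-z\Delta'(z)/\Delta(z)$. Therefore
\begin{equation}
\label{eq:zeros}
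T_n=\sum_z z^{-n}+O(e^{(q-c/5)n}),
\end{equation}
where $z$ runs, with multiplicity, over the finitely many zeros of $\Delta$ in $|z|\le e^{-q+c/5}$.

(a) By \eqref{eq:growth}, the upper growth rate of $T_n$ is $P$, and $P>q-c/5$. So the zeros nearest the origin have modulus $e^{-P}$, and the spectral radius of $R(e^{-P})$ is at least $1$. It equals $1$, since otherwise the Perron--Frobenius theorem would give a smaller positive zero.

Let $z$ be a zero of modulus $e^{-P}$. Some irreducible diagonal block $B(|z|)$ of $R(|z|)$ corresponds to a block $B(z)$ of $R(z)$ with eigenvalue $1$. Wielandt's theorem \cite[Theorem 8.4.5]{HJ} says that a complex matrix which has eigenvalue $1$, and is dominated entrywise by an irreducible nonnegative matrix of spectral radius $1$, is conjugate to it by a diagonal unitary matrix. Thus $B(z)=DB(|z|)D^{-1}$ with $D$ of this form.

This forces $(z/|z|)^n=D_v/D_{v'}$ whenever $R_n(v,v')>0$ within that block. Multiplying around a cycle shows that $z/|z|$ is a root of unity. Now \eqref{eq:tame} follows from \eqref{eq:zeros}, with $m$ the number of zeros of modulus $e^{-P}$.

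(b) We need only prove right continuity. Let $t'<t$ lie in $J_Q$, and now let $R$ denote the matrix function for $(a,t')$. By \eqref{eq:growth}, $T_n(a,t')$ has upper growth rate at least $P$. So by \eqref{eq:zeros}, $R(e^{-P})$ has spectral radius at least $1$.

Let $R^{(j)}(z)=\sum_{n\le j}R_nz^n$ and let $\eta>0$. The bounds in Lemma~\ref{lem:blocks} are uniform in $t'$, and the spectral radius is uniformly continuous on bounded sets of matrices. Hence there is $j$, independent of $t'$, such that $R^{(j)}(e^{-P})$ has spectral radius at least $e^{-\eta}$. Then $R^{(j)}(e^{\eta-P})$ has spectral radius at least $1$.

Consequently the terms of \eqref{eq:expand} made of blocks of length at most $j$ have upper growth rate at least $P-\eta$. In these terms all radii are at most $j+K$. So in each nonzero term, $g_a>t'+\theta^{j+K}$ along the whole orbit. By \eqref{eq:growth}, $P_a(t'+\theta^{j+K})\ge P-\eta$. Taking $t'$ close to $t$ gives $P_a(t+)\ge P-\eta$.
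\end{proof}

\subsection{Completion of the proof}

\noindent{\em Proof of (a).}
Fix $a$ and a small $c>0$, and put $\delta=c/30$. By Lemma~\ref{lem:box}, each $t$ admits a box $Q$ around $(a,t)$ and a rational $q$ satisfying {\bf (B1)} and $|q-P_a(t)|\le\delta$. There are countably many pairs $(Q,q)$, and $P_a$ has countably many discontinuities.

If $t$ is a continuity point and $(a,t)$ is not tame, then {\bf (S)} fails. So $t$ belongs to infinitely many of the sets
\[
F_k=\{t\in J_Q:\Sl_k(a,t)>e^{(q-c)(2k+1)}\}.
\]
Values of $t$ that are more than $C\theta^k$ apart involve disjoint sets of words. By {\bf (B1)}, $F_k$ is therefore covered by $Ce^{4ck}$ intervals of length $C\theta^k$. Thus $\limsup F_k$ has Hausdorff dimension at most $4c/\log(1/\theta)$. Let $c\to0$.

\medskip
\noindent{\em Proof of (b).}
Consider a box $Q$ and rationals $q,\delta,c$ satisfying {\bf (B1)} and {\bf (B2)}. Put $V_k(a)=e^{-q(2k+1)}\sup_{t\in J_Q}\Sl_k(a,t)$, and choose a point $y_w$ in the image of each $k$-cylinder $w$. For large $k$ and $a\in A_Q$,
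\[
V_k(a)^2\le e^{-2q(2k+1)}\sum|w||w'|\,1_{\{|g_a(y_w)-g_a(y_{w'})|\le C\theta^k\}},
\]
where the sum is over $w,w'\in\W_{2k+1}(Q)$ with $y_w,y_{w'}\in M'$.

We integrate over $A_Q$. If $d(y_w,y_{w'})>\theta^{k/2}$, the indicator has integral at most $C\theta^{k/2}$ by \eqref{eq:T1}. Otherwise the two orbits stay within $\ve_0$ for $\ell=\lfloor c_1k\rfloor$ steps, where $c_1\in(0,1)$ depends only on $f$ and $\theta$. In that case, given $w$, property {\bf (M)} leaves at most $C_0$ choices for $w'_0\dots w'_{\ell-1}$. We bound the weight of this subword by {\bf (B2)} and the rest of $w'$ by {\bf (B1)}. The result is
\[
\int_{A_Q}V_k^2\,da\le Ce^{4\delta k}\big(\theta^{k/2}+e^{-cc_1k}\big).
\]
Put $c'=\frac1{10}\min\{cc_1,\frac12\log(1/\theta)\}$. If $\delta\le c'/30$, then $\sum_ke^{4c'k}V_k^2$ is integrable. So for almost every $a\in A_Q$, condition {\bf (S)} holds with $c'$ in place of $c$, uniformly in $t\in J_Q$.

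Discard the exceptional sets of all the countably many choices of $(Q,q,\delta,c)$. Let $a$ be a remaining parameter, and let $D_-(a,t)>0$. By Lemma~\ref{lem:box} we may choose first $c$, then $\delta\le c'/30$, and then $Q$ around $(a,t)$ and $q$ with $|q-P_a(t)|\le\delta$. Both parts of Proposition~\ref{prop:tame} apply, so $(a,t)$ is tame. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

To examine $P_a$ at scale $\ve$, we use \eqref{eq:tame} with $n$ a large multiple of $\log(1/\ve)$. We enlarge the set of periodic points to one that is independent of the parameters in a box. This costs factors $e^{\delta n}$, which are harmless because $\delta$ is chosen last.

\subsection{Distribution of periodic points}

Let $\Per_n(Q)$ be the set of $x$ with $\sigma^nx=x$ that lie in $X_{a,t}$ for some $(a,t)\in Q$. Give each such $x$ the mass $W(x)=e^{S_n\vf(x)-qn}$. The measure $W$ is shift invariant, and under {\bf (B1)} its total mass is at most $Ce^{\delta n}$. Write
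\[
W(x,r)=W\{x':d(\pi x',\pi x)\le r\}.
\]
For $s>0$ we consider two further conditions, each required for all $n$ and all $r\in[e^{-cn},1]$.
\begin{enumerate}
\item[{\bf (B3)}] $W\{x:W(x,r)>Ce^{\delta n}r^s\}\le Ce^{\delta n}r^c$.
\item[{\bf (B4)}] There is a union $Y$ of at most $Ce^{\delta n}r^{-s}$ balls of radius $r$ such that $W\{x:\pi x\notin Y\}\le Ce^{\delta n}r^c$.
\end{enumerate}

\begin{lemma}
\label{lem:dimension}
Fix $(a,t)$. If $0<s<D_-(a,t)$, there is a rational $c\in(0,1]$ with the following property. For every small $\delta>0$, there are a box $Q$ around $(a,t)$ and a rational $q$ with $|q-P_a(t)|\le\delta$ satisfying {\bf (B1)}, {\bf (B2)} and {\bf (B3)}. If $s>D_+(a,t)$, the same holds with {\bf (B1)} and {\bf (B4)}.
\end{lemma}

\begin{proof}
Write $X=X_{a,t}$ and $P=P_a(t)$. In the first case, split $s=s^u+s^s$ into positive numbers smaller than the two terms of $D_-$, and set
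\[
\alpha^u=\tfrac1j\log\|Df^j\|+\eta,\qquad v^u=\vf-P+s^u\alpha^u .
\]
In the second case, split $s$ into numbers larger than the two terms of $D_+$, and set
\[
\alpha^u=-\tfrac1j\log\|(Df^j|_{E^u})^{-1}\|-\eta,\qquad v^u=P-\vf-s^u\alpha^u .
\]
Define $\alpha^s$ and $v^s$ in the same way, using $f^{-1}$, $E^s$ and $s^s$.

\smallskip
\noindent{\em Choice of $j$ and $\eta$.}
Let $\nu$ be an equilibrium state on $X$. Then $\int(P-\vf)\,d\nu=h_\nu$, and almost all ergodic components of $\nu$ are equilibrium states. So when $\eta=0$ and $j$ runs through the powers of $2$, the integrals $\int v^u\,d\nu$ and $\int v^s\,d\nu$ decrease to negative limits. By compactness we can fix $j$ and $\eta>0$ so that both integrals are negative for all equilibrium states, and $\alpha^u,\alpha^s>0$.

\smallskip
\noindent{\em Large deviations.}
For $v=v^u$ or $v^s$ we have $P(X,\vf+\beta v)<P$ for some $\beta>0$. Otherwise the equilibrium states of $\vf+\beta v$ would give $v$ a nonnegative integral, and as $\beta\to0$ they would accumulate on an equilibrium state of $\vf$ that does the same.

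Let $\delta'=\delta/10$, choose a rational $q$ with $|q-P|\le\delta'$, and apply Lemma~\ref{lem:box}(a) to $\vf+\beta v$ and to $\vf$. For a small box $Q$ we obtain $\sum_{w\in\W_\ell(Q)}|w|\le Ce^{(P+\delta')\ell}$, and for $\ell\le n$,
\begin{equation}
\label{eq:LD}
W\{S_\ell v\ge0\}\le\int e^{\beta S_\ell v}\,dW\le Ce^{2\delta'n}e^{-c_2\ell}.
\end{equation}
Here $c_2>0$ does not depend on $\delta$.

Let $r_0$ be a small constant. We may assume that $r<r_0$ and that $n$ is large. For $x\in\Per_n(Q)$, let $\ell^u$ and $\ell^s$ be the least positive integers with
\[
S_{\ell^u}\alpha^u(x)\ge\log(r_0/r),\qquad S_{\ell^s}\alpha^s(\sigma^{-\ell^s}x)\ge\log(r_0/r).
\]
Both are comparable to $1+\log(r_0/r)$. For small $c$ they are at most $n/2$ whenever $r\ge e^{-cn}$. Call $x$ {\em typical} if
\[
S_{\ell^u}v^u(x)<0\qquad\mbox{and}\qquad S_{\ell^s}v^s(\sigma^{-\ell^s}x)<0 .
\]
Summing \eqref{eq:LD} over the possible lengths shows that the other points have mass at most $Ce^{\delta n}r^c$, with $c>0$ independent of $\delta$.

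\smallskip
\noindent{\em Proof of} {\bf (B3)}.
As long as the orbits of $y$ and $y'$ have stayed sufficiently close, we have $d(f^iy,f^iy')\le Ce^{S_i\alpha^u(y)}d(y,y')$. This follows from the uniform continuity of $Df^j$, on averaging over the $j$ ways of dividing an orbit into segments of length $j$. The same holds backward in time with $\alpha^s$.

So if $r_0$ is small and $d(\pi x',\pi x)\le r$, the two orbits stay within $\ve_0$ at the times in $[-\ell^s,\ell^u)$. By {\bf (M)}, $x'$ has at most $C_0$ possible words there. Since $\vf$ is H\"older, its sums along the two orbit segments differ by a bounded amount. If $x$ is typical, the sum of $\vf-P$ along its segment is at most $s\log(r/r_0)$. Summing over the remaining letters of $x'$ gives $W(x,r)\le Ce^{2\delta'n}r^s$. Condition {\bf (B2)} comes from Lemma~\ref{lem:box}(b).

\smallskip
\noindent{\em Proof of} {\bf (B4)}.
Suppose that $x'$ agrees with $x$ on $[-\ell^s,\ell^u)$. Join $\pi x$ to $\pi x'$ by a local unstable segment and a local stable segment. The first is still of bounded length at time $\ell^u$, and the second at time $-\ell^s$. The same continuity argument along the leaves, now with the second choice of $\alpha^u$ and $\alpha^s$, gives $d(\pi x,\pi x')\le Cr$.

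If $x$ is typical, its word on $[0,\ell^u)$ has weight at least $C^{-1}e^{P\ell^u}r^{s^u}$. There are at most $Ce^{\delta'n}r^{-s^u}$ such words of length at most $n/2$. Likewise there are at most $Ce^{\delta'n}r^{-s^s}$ possible words on $[-\ell^s,0)$. This gives the required cover of the typical points.
\end{proof}

\begin{lemma}
\label{lem:returns}
There is $c_3\in(0,\frac14]$, depending only on $f$, such that {\bf (B1)} and {\bf (B2)} imply
\[
W\{x:d(\pi\sigma^ix,\pi\sigma^jx)\le r\mbox{ for some }0\le i<j<n\}\le Cn^2e^{\delta n}r^{cc_3}
\]
for $e^{-n}\le r\le1$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. By shift invariance it suffices to bound the mass of $\{d(\pi x,\pi\sigma^jx)\le r\}$ for each $0<j\le n/2$. Put $\ell=\lfloor c_3\log(1/r)\rfloor\le n/4$, and let $j'$ be the least multiple of $j$ with $j'\ge\ell$. Then $j'+\ell\le n$.

For $0\le i<\ell$ the triangle inequality gives $d(\pi\sigma^ix,\pi\sigma^{i+j'}x)\le\ell(\Lip f)^{2\ell}r$, which is at most $\ve_0$ if $c_3$ is small. By {\bf (M)}, the word of $x$ on $[0,\ell)$ leaves at most $C_0$ choices for its word on $[j',j'+\ell)$. Use {\bf (B2)} on the latter interval, and {\bf (B1)} on $[0,j')$ and $[j'+\ell,n)$. The mass is at most $Ce^{\delta n}e^{-c\ell}$.
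\end{proof}

\subsection{Smoothness of the periodic sums}
\label{sec:smooth}

Fix $s>0$, numbers $c,\kappa\in(0,1]$, an integer $L\ge2/c$, and $\delta>0$ such that
\begin{equation}
\label{eq:constants}
\delta\le\frac{\gamma}{40L},\qquad\mbox{where }\gamma=\frac{cc_3\kappa}4 .
\end{equation}
Fix also $Q$ and $q$ satisfying {\bf (B1)}. For a large integer $k$ put
\[
\ve=2^{-k},\qquad n=Lk,
\]
so that $\ve^2\ge e^{-cn}$. We write $F\lesssim F'$ if $F\le Cn^{10}e^{10\delta n}F'$ with $C$ independent of $k$. By \eqref{eq:constants}, this implies $F\le\ve^{-\gamma/2}F'$ for large $k$. The letter $I$ ranges over the closed dyadic intervals of length $\ve$ in $J_Q$.

Let $\zeta=\zeta_{a,k}$ be the image of $W$ under $x\mapsto\min_ig_a(\sigma^ix)$. For $(a,t)\in Q$,
\[
Z(t):=\zeta\big((t,\infty)\big)=e^{-qn}T_n(a,t).
\]
For a function $F$ on $J_Q$, let $\widehat F$ be the function that is affine on each $I$ and agrees with $F$ at the endpoints. Define the seminorm
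\[
\N(F)=\sum_I\sup_I|F-\widehat F| .
\]
It is bounded by each of $\mathrm{Var}(F)$, $2\sum_I\sup_I|F|$ and, for smooth $F$, $\ve\|F''\|_{L^1}$.

\begin{proposition}
\label{prop:smooth}
Suppose that the family is transversal and that {\bf (B2)} and {\bf (B3)} hold. For almost every $a\in A_Q$, the following hold for all large $k$.
\begin{enumerate}
\item[(a)] If $1<s<2$ and $\kappa\le(s-1)/16$, then $\N(Z)+\max_I\zeta(I)\le\ve^{3\gamma}$.
\item[(b)] If $s<1$, the sum of $\zeta(I)$ over the intervals with $\zeta(I)>2\ve^{s-4\kappa}$ is at most $6\ve^{3\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Discarding exceptional orbits.}
Call $x\in\Per_n(Q)$ {\em good} if it has two properties:
\begin{itemize}
\item the points $\pi\sigma^ix$, $0\le i<n$, are more than $\ve^\kappa$ apart;
\item $W(\sigma^ix,r)\le Ce^{\delta n}r^s$ for all $i$ and all powers of two $r\in[\ve^2,\ve^\kappa]$, with $C$ as in {\bf (B3)}.
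\end{itemize}
The good set is shift invariant and does not depend on $a$. By {\bf (B3)} and Lemma~\ref{lem:returns}, its complement has mass $\lesssim\ve^{4\gamma}$.

For good $x$ we have $W(x,r)\le Ce^{\delta n}\ve^{-2\kappa}r^s$ for all $r\ge\ve^2$. For $r\ge\ve^\kappa/2$ this follows from the bound on the total mass. Summing over dyadic annuli gives, for $b\in\{1,2\}$ with $s<b$,
\begin{equation}
\label{eq:energy}
\sum_{x,x'\ \mathrm{good}}W(x)W(x')\min\Big\{1,\frac r{d(\pi x,\pi x')}\Big\}^b\le Ce^{2\delta n}\ve^{-2\kappa}r^s\qquad(r\ge\ve^2).
\end{equation}

\noindent{\em Isolating the lowest point of an orbit.}
Define
\[
\chi_x(a)=\min\Big\{1,\ \ve^{-2\kappa}\Big(\min_{0<j<n}g_a(\sigma^jx)-g_a(x)\Big)^+\Big\},
\]
so that $\Lip\,\chi_x\le C\ve^{-2\kappa}$. Let $\zeta'$ be the sum, over the good $x$ with $\pi x\in M'$, of point masses of size $nW(x)\chi_x(a)$ at $g_a(x)$. Each good orbit has $n$ points, and $\chi_x(a)>0$ for at most one of them, the one where $g_a$ is least. Hence $\zeta'\le\zeta$.

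Let $a\in A_Q$. A good orbit contributes to $(\zeta-\zeta')(J_Q)$ only if two of its points lie in $M'$ and their values of $g_a$ differ by at most $\ve^{2\kappa}$. By \eqref{eq:T1}, this happens for a set of $a$ of measure at most $Cn^2\ve^\kappa$. Therefore
\begin{equation}
\label{eq:defect}
\int_{A_Q}(\zeta-\zeta')(J_Q)\,da\lesssim\ve^{4\gamma}.
\end{equation}

\noindent{\em Proof of (a).}
Let $\xi$ be a smooth even probability density supported in $[-1,1]$, and put $\xi_r=r^{-1}\xi(\cdot/r)$. The function $\Xi=(\xi_1-\xi_2)*(\xi_1-\xi_2)$ has integral zero, and
\[
\|\zeta'*(\xi_r-\xi_{2r})\|_2^2=\frac{n^2}r\sum_{x,x'}W(x)W(x')\chi_x(a)\chi_{x'}(a)\,\Xi\Big(\frac{g_a(x)-g_a(x')}r\Big).
\]
The sum is over the good points whose images lie in $M'$. Multiply by $\chi_Q$ and integrate in $a$. By \eqref{eq:T2} and \eqref{eq:energy},
\[
\int_{A_Q}\|\zeta'*(\xi_r-\xi_{2r})\|_2^2\,da\lesssim\ve^{-4\kappa}r^{s-1}\qquad(r\ge\ve^2).
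\]
Put $r_1=2^{-\lfloor k/2\rfloor}$, $\zeta_0=\zeta'*\xi_{\ve^2}$ and $\zeta_1=\zeta'*\xi_{r_1}$. Summing over the dyadic scales between $\ve^2$ and $r_1$ gives
\begin{equation}
\label{eq:L2}
\int_{A_Q}\|\zeta_0-\zeta_1\|_2\,da\lesssim\ve^{(s-1)/4-2\kappa}\le\ve^{4\gamma}.
\end{equation}
The bound on the total mass gives $\|\zeta_1\|_2\lesssim\ve^{-1/4}$ and $\|d\zeta_1/dt\|_1\lesssim\ve^{-1/2}$.

We now split
\[
\zeta=(\zeta-\zeta')+(\zeta'-\zeta_0)+(\zeta_0-\zeta_1)+\zeta_1
\]
and bound $\N$ on the four distribution functions. The first contributes at most $(\zeta-\zeta')(J_Q)$, the third at most $C\|\zeta_0-\zeta_1\|_2$, and the fourth $\lesssim\ve^{1/2}$. At a point $t\in I$, the second has absolute value at most
\[
\zeta'\big([t-\ve^2,t+\ve^2]\big)\le\int_{t-2\ve^2}^{t+2\ve^2}\zeta_0\le2\ve\|\zeta_0\|_{L^2(3I)} .
\]
By the Cauchy--Schwarz inequality it contributes at most $C\ve^{1/2}\|\zeta_0\|_2$. Similarly $\zeta'(I)\le C\ve^{1/2}\|\zeta_0\|_2$ for every $I$. Together with \eqref{eq:defect} and \eqref{eq:L2}, these bounds give
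\[
\int_{A_Q}\big(\N(Z)+\max_I\zeta(I)\big)\,da\lesssim\ve^{4\gamma}+\ve^{1/4}\le2\ve^{4\gamma}.
\]
Markov's inequality and the Borel--Cantelli lemma prove (a).

\smallskip
\noindent{\em Proof of (b).}
By \eqref{eq:T1} and \eqref{eq:energy}, $\int_{A_Q}\sum_I\zeta'(I)^2\,da\lesssim\ve^{s-2\kappa}$. So for almost every $a$ and all large $k$,
\[
\sum_I\zeta'(I)^2\le\ve^{s-3\kappa},\qquad(\zeta-\zeta')(J_Q)\le\ve^{3\gamma}.
\]
Among the intervals in (b), those with $\zeta'(I)\ge\zeta(I)/2$ contribute at most $2\ve^\kappa$. The others contribute at most $4\ve^{3\gamma}$.
\end{proof}

\subsection{A criterion for absolute continuity}

The constants in \eqref{eq:tame} need not be locally uniform in $t$. We therefore need a criterion that works on an arbitrary set of parameters.

\begin{lemma}
\label{lem:AC}
Let $F$ be a real function on a set $E\subset J_Q$. Suppose that for each $k\ge k_0$ there is a continuous function $F_k$ on $J_Q$, affine on the dyadic intervals of length $2^{-k}$, and that
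\[
\sum_{k\ge k_0}\ \sum_{|I|=2^{-k}}e_I<\infty,\qquad\mbox{where } e_I=\sup_{E\cap I}|F-F_k|
\]
and $\sup\emptyset=0$. Then $F$ is the restriction of an absolutely continuous function on $J_Q$.
\end{lemma}

\begin{proof}
For $I$ of length $2^{-k}$ with halves $I'$ and $I''$, put $\bar e_I=e_I+e_{I'}+e_{I''}$. Then $|F_{k+1}-F_k|\le\bar e_I$ on $E\cap I$. Let $b_k$ be affine on each such $I$, with value at each grid point equal to the sum of $\bar e_I$ over the adjacent intervals. Define
\[
\widetilde F_k=\max\{-b_k,\min\{F_{k+1}-F_k,\,b_k\}\}.
\]
This function is Lipschitz and equals $F_{k+1}-F_k$ on $E$. On each $I$ it has at most six affine pieces and is bounded by $\max_Ib_k$. So its supremum and its variation are at most $36\sum_I\bar e_I$. Hence $F_{k_0}+\sum_k\widetilde F_k$ converges in $W^{1,1}$ and uniformly. Its sum equals $\lim F_k=F$ on $E$.
\end{proof}

\subsection{Completion of the proof}

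We discard the null set of parameters $a$ in Theorem~\ref{thm:tame}(b). We also discard the null sets of Proposition~\ref{prop:smooth} for all the countably many choices of $(s,c,\kappa,L,\delta,Q,q)$ with rational $s,c,\kappa,\delta,q$. Fix a remaining $a$. The continuity assertion is then part of Theorem~\ref{thm:tame}(b).

Let $(a,t)$ be tame. Let $s>0$ and $\kappa\in(0,1]$ be rational, with $s<D_-(a,t)$ or $s>D_+(a,t)$. We make the following choices, in this order:
\begin{itemize}
\item $c$ as in Lemma~\ref{lem:dimension};
\item $m,p,\vartheta$ as in \eqref{eq:tame}, and a multiple $L\ge2/c$ of $p$ with $\vartheta^L\le1/8$;
\item a small rational $\delta$ satisfying \eqref{eq:constants};
\item $Q$ and $q$ as in Lemma~\ref{lem:dimension}.
\end{itemize}
We use the notation of Section~\ref{sec:smooth}. For some $k_0$, the point $t$ belongs to the Borel set $E$ of continuity points $t'\in J_Q$ of $P_a$ such that $|P_a(t')-q|\le\delta$ and
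\[
\Big|P_a(t')-\frac1n\log\frac{T_n(a,t')}m\Big|\le\ve^2\qquad\mbox{for all }k\ge k_0 .
\]
Only countably many sets $E$ arise in this way, so we may treat them one at a time.

For large $k$ we have $Z\ge e^{-2\delta n}$ on $E$. Let $\Phi$ be the $C^1$ function that equals $\log$ on $[e^{-2\delta n},\infty)$ and is affine to the left of this interval. Then $|\Phi'|\le e^{2\delta n}$ and $\Lip\,\Phi'\le e^{4\delta n}$, and
\begin{equation}
\label{eq:approx}
\Big|P_a-q-\frac{\Phi\circ Z-\log m}n\Big|\le\ve^2\qquad\mbox{on } E .
\end{equation}
Since $E$ contains no atoms of $\Pi_a$, the measure $\Pi_a(E\cap I)$ is at most the oscillation of $P_a$ on $E\cap I$. Thus
\begin{equation}
\label{eq:dominate}
\Pi_a(E\cap I)\le e^{2\delta n}\zeta(I)+2\ve^2 .
\end{equation}

\medskip
\noindent{\em Proof of (a).}
If $D_-(a,t)>1$, then $(a,t)$ is tame. Take $1<s<\min\{2,D_-(a,t)\}$ and $\kappa=(s-1)/16$. On each $I$ we compare $\Phi\circ Z$ with $\Phi\circ\widehat Z$, and the latter with its chord. By Proposition~\ref{prop:smooth}(a),
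\[
\N(\Phi\circ Z)\le e^{2\delta n}\N(Z)+e^{4\delta n}\sum_I\zeta(I)^2\lesssim\ve^{3\gamma}.
\]
Let $F_k$ be the piecewise affine interpolant of $q+(\Phi\circ Z-\log m)/n$. By \eqref{eq:approx}, for large $k$,
\[
\sum_I\sup_{E\cap I}|P_a-F_k|\le\ve^{2\gamma}+C\ve .
\]
This is summable in $k$. By Lemma~\ref{lem:AC}, $P_a$ agrees on $E$ with an absolutely continuous function. So $P_a(E')$ is Lebesgue null for every Lebesgue null set $E'\subset E$. Since $E'$ contains no atoms, $\Pi_a(E')=\mathrm{Leb}(P_a(E'))=0$. This proves (a).

\medskip
\noindent{\em Proof of (b) and of the upper bound in (c).}
This part uses neither transversality nor the choice of $a$. Let $E$ arise from some $s>D_+(a,t)$. Apply {\bf (B4)} with $r=\ve$ to all $n$ points of each orbit. Since $g_a$ is Lipschitz, there is a family of $\lesssim\ve^{-s}$ intervals $I$ such that the sum of $\zeta(I)$ over the other intervals is $\lesssim\ve^c$.

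By \eqref{eq:dominate}, the other intervals meet $E$ in a set of $\Pi_a$-measure $\lesssim\ve^c$. The intervals of the family with $\Pi_a(I)<\ve^{s+\kappa}$ have total $\Pi_a$-measure $\lesssim\ve^\kappa$. Both bounds are summable in $k$. Hence $\Pi_a$-almost every $t'\in E$ satisfies
\begin{equation}
\label{eq:upper}
\Pi_a\big([t'-\ve,t'+\ve]\big)\ge\ve^{s+\kappa}\qquad\mbox{for all large } k .
\end{equation}
As $s$ and $\kappa$ were arbitrary, the upper local dimension of $\Pi_a$ is at most $D_+(a,t)$ at $\Pi_a$-almost every tame point. It is at most $1$ almost everywhere for any measure on $\R$. This is the upper bound in (c).

If $D_+(a,t)<1$, we can take $s+\kappa<1$. Then \eqref{eq:upper} says that $\Pi_a$ has infinite density at $t'$, and the points of infinite density form a Lebesgue null set. The points that are not tame also form a Lebesgue null set, by Theorem~\ref{thm:tame}(a). This proves (b).

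\medskip
\noindent{\em Proof of the lower bound in (c).}
Let $E$ arise from some $s<\min\{1,D_-(a,t)\}$. By Proposition~\ref{prop:smooth}(b), \eqref{eq:dominate} and the Borel--Cantelli lemma, $\Pi_a$-almost every $t'\in E$ has the following property. For all large $k$, the interval $I$ containing $t'$ satisfies $\zeta(I)\le2\ve^{s-4\kappa}$, and so $\Pi_a(E\cap I)\le\ve^{s-5\kappa}$.

By the density theorem, $\Pi_a(E\cap I)/\Pi_a(I)\to1$ at $\Pi_a$-almost every point of $E$. Local dimensions computed with dyadic intervals and with centered intervals agree almost everywhere. So the lower local dimension is at least $s-5\kappa$ almost everywhere on $E$. As $s$ and $\kappa$ were arbitrary, the theorem is proved. \qed

\subsection{Proofs of Corollaries~\ref{cor:small} and \ref{cor:cat}}

\noindent{\em Proof of Corollary~\ref{cor:small}.}
Write $P=P_a(t)$, so that $-\lambda<P\le0$. The entropy of an ergodic equilibrium state equals $P$ plus the sum of its positive exponents. Thus $h_\nu\ge\lambda^u_{\max}+P$, and
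\[
D_-(a,t)\ge\frac{\lambda+P}\lambda+\frac{\lambda+P}\Lambda .
\]
The right side exceeds $1$ exactly when $P>-\lambda^2/(\lambda+\Lambda)$. Now apply Theorem~\ref{thm:main} and \eqref{eq:DW}. \qed

\medskip
\noindent{\em Proof of Corollary~\ref{cor:cat}.}
Every equilibrium state has entropy $P_a(t)+\lambda$, which is the topological entropy of $\Omega_{a,t}$. So $D_-=D_+=2+2P_a(t)/\lambda$. Statements (a) and (b) follow from Theorem~\ref{thm:main} and \eqref{eq:DW}, since by continuity $\Pi_a$ gives no mass to $\{P_a=-\lambda/2\}$.

For (c), suppose that $P_a(t_0)<-\lambda/2$. The entropy $h$ of $\Omega_{a,t_0}$ is then less than $\lambda/2$. This set is covered by the images of $e^{(2h+o(1))k}$ $k$-cylinders, each of diameter $O(e^{-\lambda k})$. Hence the compact set $g_a(\Omega_{a,t_0})$ is Lebesgue null. On each interval in $(t_0,\infty)$ that misses it, the survivor set does not depend on $t$. So $P_a$ is constant there, and by \eqref{eq:DW} so is $\rho$. \qed

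\end{document}
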